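\documentclass[reprint,aps,pra,floatfix,nofootinbib]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\braket}[2]{\langle #1 \vert #2 \rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks[3]

\begin{document}

\title{Optimal removal of measurement backaction\\in quantum time-domain interferometry with intense classical light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum time-domain interferometry (QTDI) measures two-time density correlations by interfering the light scattered from two pulses. It is known to evade measurement backaction for single photons, and for classical pulses to first order in the coupling. The latter presupposes that the entire target scatters much less than one photon per run. Here, we solve the same model to all orders, and show that the backaction of classical pulses can be cancelled with exponential accuracy by combining a few prescribed intensities. No control over the target is required. The number of runs needed for precision $\eps$ drops from order $\eps^{-3}$ to $\eps^{-2}\log(1/\eps)$. We prove a matching worst-case lower bound for all two-pulse protocols with classical light in which part of the scattered light escapes, allowing for adaptive intensities and arbitrary quantum measurements. Finally, for lattice targets with short-range interactions, we show that the admissible local fluence decreases only polylogarithmically with the size of the target. The unperturbed correlations therefore remain accessible when each pulse scatters macroscopically many photons.
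\end{abstract}

\maketitle

\section{Introduction}

Time-domain interferometry (TDI) probes the motion of particles in matter by scattering two pulses off a target at times $t_\alpha<t_\beta$ and superposing the scattered fields~\cite{Baron}. The interference fringe measures the intermediate scattering function (ISF),
\begin{equation}
\label{eq:ISF}
S(\mathbf p,t_\alpha,t_\beta)=\langle\rho_{\mathbf p}^\dagger(t_\alpha)\rho_{\mathbf p}(t_\beta)\rangle\,,
\end{equation}
where $\rho_{\mathbf p}=\int d^3r\,\rho(\mathbf r)e^{i\mathbf p\cdot\mathbf r}$ is a Fourier component of the particle density. The ISF is the spatial Fourier transform of the dynamical couple correlation function~\cite{VanHove}. Methods to generate and characterize suitable pulse pairs at x-ray free-electron lasers have been proposed~\cite{Reiche,Wolff}, which would bring TDI into a regime of very intense pulses.

For a quantum target, the first pulse disturbs the state that the second one probes. Castrignano and Evers showed that a quantum version of TDI (QTDI) avoids this backaction if a single photon is shared between the two pulses~\cite{CE19}. They later extended the result to weak coherent pulses by first-order perturbation theory~\cite{CE20}. That calculation requires the mean number of photons scattered by the \emph{whole} target to be much smaller than one, and it gives no bound on the remaining error. As we show below, suppressing this error to a level $\eps$ by attenuation alone costs of order $\eps^{-3}$ runs.

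Other approaches rely on additional access to the system. For spins, two-time correlations can be obtained using local rotations or ancillas~\cite{Knap,Uhrich}. Recently, Du characterized when sequential Gaussian measurements admit exactly unbiased estimators, and removed the remaining bias by random phase flips on the eigenspaces of the measured observable~\cite{Du}. There, the meter couples only to that observable and is read out. In a scattering experiment, most of the disturbance is instead caused by photons that miss the detector and that couple to other Fourier components of the density. Usually, only the light can be controlled.

A natural remedy is to vary the intensity. Decoy-state methods infer single-photon quantities in this way~\cite{Hwang,Lo}. Yuan \emph{et al.} applied polynomial extrapolation to general optical circuits, and found numerically that for equidistant intensities the total error decreases as $R^{-0.39}$ with the number of runs $R$~\cite{Yuan}. Regression methods have been developed since~\cite{WangChau}. The same idea underlies zero-noise extrapolation~\cite{Temme}, for which Chebyshev nodes~\cite{Krebsbach,Mohammadipour} and light cones of local noise~\cite{Tran} have been studied. To our knowledge, these works determine neither the best precision attainable with classical light, nor what happens when every photon interacts with an extended target as a whole.

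Here, we answer both questions for QTDI. We first derive the signal to all orders in the intensity and the coupling, and construct an estimator whose bias is exponentially small in the number of intensities used. Next, we show that it needs of order $\eps^{-2}\log(1/\eps)$ runs, and that no two-pulse protocol with classical light and incomplete detection does better in the worst case. Finally, we show that for lattice targets the relevant dose is that received within a light cone. We give an example in which the number of runs grows polylogarithmically with the size of the target, while it grows almost linearly for the schemes of Refs.~\cite{CE19,CE20}.

\section{Quantum time-domain interferometry at arbitrary intensity}
\label{sec:QTDI}

In this Section, we calculate the QTDI signal without expanding in the coupling, and then show how to recover the unperturbed correlation from it. We set $\hbar=1$, and $\|\cdot\|$ is the operator norm.

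\subsection{Incident radiation}

The incident field consists of two coherent pulses of equal shape, with complex amplitudes $a$ and $b$. They occupy orthogonal sets of modes, and the first has left the target before the second arrives. We write
\begin{equation}
\mu=|a|^2
\end{equation}
for the mean photon number of the first pulse, which may have any value.

In each run, the target is prepared anew, such that it is in the state $\sigma$ just before $t_\alpha$. Between the pulses it evolves for a time $\tau=t_\beta-t_\alpha$ with a unitary $U$. Neither $\sigma$ nor $U$ has to be known.

\subsection{Scattering on the target}

We keep the two physical assumptions of Ref.~\cite{CE20}. First, the light interacts with the target through the diamagnetic coupling. This coupling is bilinear in the field, conserves the photon number, and is diagonal in the basis $\ket X$ of particle configurations. Second, the configuration is frozen while a pulse crosses the target.

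For fixed $X$, the target is then a linear optical element. It sends a photon of the incident mode into a normalized one-photon state $\ket{\psi_X}$, which includes the transmitted wave and all orders of multiple scattering. A coherent pulse therefore acts as the isometry
\begin{equation}
\label{eq:W}
W_a\ket X=\ket X\otimes\ket{a\psi_X}\,,
\end{equation}
where $\ket{a\psi_X}$ is the coherent state of amplitude $a$ in the mode $\psi_X$ (see Appendix~\ref{app:exact}). Its effect on a later observable $O$ of the target is $\Phi_\mu(O)=W_a^\dagger(O\otimes1)W_a$. The overlap of two coherent states gives
\begin{subequations}
\label{eq:Phi}
\begin{align}
\Phi_\mu&=e^{\mu\LL}\,,\\
\bra X\LL(O)\ket{X'}&=\big(\braket{\psi_X}{\psi_{X'}}-1\big)\bra XO\ket{X'}\,.
\end{align}
\end{subequations}
This is the familiar form of decoherence by scattering~\cite{Joos,Gallis}.

Let $\ket u$ be the transmitted mode, and let $\ket d$, orthogonal to it, be the mode collected by the detector. The amplitude for scattering into the detector is the operator
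\begin{equation}
F=\sum_X\braket d{\psi_X}\,\ket X\bra X\,,
\end{equation}
with an integral in place of the sum for continuous configurations. A finite detection efficiency can be included in $F$. In the usual kinematic approximation, $F=g\rho_{\mathbf p}$, where $g$ is a known constant and $\mathbf p$ is the momentum transferred to the target. We do not use this approximation unless stated.

We characterize the strength of the scattering by two numbers $\kappa$ and $f$ such that, for all $X$,
\begin{equation}
\label{eq:class}
|1-\braket u{\psi_X}|\le\kappa\,,\qquad|\braket d{\psi_X}|\le f\,.
\end{equation}
An incident photon is thus scattered with probability at most $2\kappa$, and detected with probability at most $f^2$.

\subsection{Scattered light intensity}

Let $c_\alpha$ and $c_\beta$ annihilate a photon in the mode $d$ of the first and second pulse, and let $F_\tau=U^\dagger FU$. In Appendix~\ref{app:exact} we obtain all normally ordered moments,
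\begin{align}
\label{eq:moments}
&\langle c_\alpha^{\dagger j}c_\beta^{\dagger k}c_\beta^{k'}c_\alpha^{j'}\rangle=a^{*j}a^{j'}b^{*k}b^{k'}\nonumber\\
&\qquad\times\Tr\big[\sigma F^{\dagger j}\,\Phi_\mu(F_\tau^{\dagger k}F_\tau^{k'})\,F^{j'}\big]\,.
\end{align}

We now take $a=\sqrt\mu$ and $b=\sqrt\mu\,e^{i\phi}$, and overlap the two scattered pulses on a balanced beam splitter. The difference of the photon counts at its two outputs is $J=c_\alpha^\dagger c_\beta+c_\beta^\dagger c_\alpha$. Its mean is
\begin{subequations}
\label{eq:fringe}
\begin{align}
\langle J\rangle&=2\mu\,\mathrm{Re}\big[e^{i\phi}C(\mu)\big]\,,\\
C(\mu)&=\Tr\big[\sigma F^\dagger\Phi_\mu(F_\tau)\big]\,.
\end{align}
\end{subequations}
The quantity of interest is the correlation of the unperturbed target,
\begin{equation}
C(0)=\Tr[\sigma F^\dagger F_\tau]\,,
\end{equation}
which equals $|g|^2S(\mathbf p,t_\alpha,t_\beta)$ for kinematic scattering. The interference term of Ref.~\cite{CE20} follows on replacing $C(\mu)$ by $C(0)$.

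Equation~(\ref{eq:fringe}) also makes the splitting into a projective and a coherent part~\cite{Uhrich,CE20} quantitative. The projective part stems from the elements $X=X'$ of $F_\tau$ and is independent of $\mu$. Each element $X\ne X'$ in the coherent part is multiplied by $\exp[-\mu(1-\braket{\psi_X}{\psi_{X'}})]$.

These factors are unknown in practice, but their variation with $\mu$ is limited. As shown in Appendix~\ref{app:exact}, the derivatives of $C$ obey
\begin{equation}
\label{eq:deriv}
|C^{(k)}(\mu)|\le f^2(4\kappa)^k
\end{equation}
for all $\mu\ge0$ and $k\ge0$. In particular, $|C(\mu)-C(0)|\le4\kappa\mu f^2$, which bounds the backaction neglected in Ref.~\cite{CE20}.

To describe the noise, we define $\bar f^{\,4}$ as the largest of the three normalized coincidence rates
\begin{equation}
\label{eq:fbar}
\frac{\langle c_\alpha^{\dagger2}c_\alpha^2\rangle}{\mu^2}\,,\quad
\frac{\langle c_\beta^{\dagger2}c_\beta^2\rangle}{\mu^2}\,,\quad
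\frac{\langle c_\alpha^\dagger c_\beta^\dagger c_\beta c_\alpha\rangle}{\mu^2}\,,
\end{equation}
maximized over the intensities used. It is measurable, and always satisfies $\bar f\le f$. Then
\begin{equation}
\label{eq:noise}
\langle J^2\rangle\le2\mu\bar f^{\,2}+4\mu^2\bar f^{\,4}\,.
\end{equation}
The first term is the shot noise, and the second is due to the fluctuations of the target.

\subsection{Recovery of the ISF}
\label{sec:recovery}

We extrapolate $C(\mu)$ to $\mu=0$. The intensities have to be chosen with care, because the shot noise of $J/\mu$ diverges in this limit. Fix an integer $K\ge1$ and a scale $\Lambda>0$, put $m=2K-1$, and define for $j=1,\dots,K$
\begin{subequations}
\label{eq:nodes}
\begin{align}
s_j&=\sin\frac{(2j-1)\pi}{2m}\,,\qquad\mu_j=\frac{K}{2\Lambda}\,s_j^2\,,\\
w_j&=\prod_{k\ne j}\frac{\mu_k}{\mu_k-\mu_j}\,.
\end{align}
\end{subequations}
The $s_j$ are extremal points of a Chebyshev polynomial. Nodes of Chebyshev type are well known from optimal extrapolation designs~\cite{Hoel} and from well-conditioned Richardson extrapolation~\cite{Low}. For the choice above, the weights have sign $(-1)^{j-1}$ and satisfy (see Appendix~\ref{app:weights})
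\begin{equation}
\label{eq:sums}
\sum_j\frac{|w_j|}{s_j}=m\,,\quad\sum_j|w_j|s_j=1\,,\quad\sum_j|w_j|\le\sqrt m\,.
\end{equation}

In each run, we draw $j$ with probability $|w_j|/(ms_j)$ and $\phi\in\{0,\pi/2\}$ with equal probabilities. We send two pulses of intensity $\mu_j$, measure $J$, and record
\begin{equation}
\label{eq:Z}
Z=(-1)^{j-1}\,\frac{ms_j}{\mu_j}\,e^{-i\phi}J\,.
\end{equation}
The estimate of $C(0)$ is the average of $Z$ over the runs. For every $\Lambda$,
\begin{subequations}
\begin{align}
\E Z&=\sum_jw_jC(\mu_j)\,,\label{eq:mean}\\
\E|Z|^2&\le8K\bar f^{\,2}\big(2\Lambda+\bar f^{\,2}\big)\,.\label{eq:var}
\end{align}
\end{subequations}
With $\Lambda=4\kappa$, the bias obeys
\begin{equation}
\label{eq:bias}
|\E Z-C(0)|\le2^{-K}f^2
\end{equation}
for every target satisfying Eq.~(\ref{eq:class}). These relations are derived in Appendix~\ref{app:weights}.

Each additional intensity thus halves the bound on the bias, while the bound on the variance grows only linearly. The strongest pulses have $\kappa\mu_K=K/8$, so they become \emph{more} intense as the required precision increases. As an example, $K=2$ uses intensities in the ratio $1:4$, with weights $4/3$ and $-1/3$ and probabilities $8/9$ and $1/9$. By Eq.~(\ref{eq:sums}), systematic errors in the individual $C(\mu_j)$ are amplified by at most $\sqrt m$.

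\section{The cost of removing measurement backaction}

In this Section, we determine how many runs are needed to measure $C(0)$. We first treat general targets, for which the above protocol turns out to be optimal. We then show that much larger intensities are admissible if the dynamics of the target is local.

\subsection{General case}
\label{sec:general}

We consider the class of all targets, specified by $\sigma$, $U$ and the states $\psi_X$, that obey Eq.~(\ref{eq:class}). By a \emph{classical protocol} we mean any procedure in which each run sends two coherent pulses at the times $t_\alpha$ and $t_\beta$. Their amplitudes may be unequal and arbitrarily large. They may be chosen at random, and may depend on all earlier results. The protocol may store the outgoing light and perform any joint quantum measurement on it. It has access to the modes $u$ and $d$ and to any further fixed set of modes, provided that at least two scattering modes remain unobserved.

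Let $R_{\rm opt}$ be the smallest number of runs with which a classical protocol determines $C(0)$ to within $\eps f^2$, with probability at least $2/3$, for every target in the class. Our first main result is that, for $0<f^2\le\kappa/2\le1/2$ and $0<\eps\le1/12$,
\begin{subequations}
\label{eq:main}
\begin{align}
R_{\rm opt}&\le\bigg\lceil\frac{816\,\kappa}{f^2\eps^2}\Big\lceil\log_2\frac2\eps\Big\rceil\bigg\rceil\,,\label{eq:upper}\\
R_{\rm opt}&\ge\frac{\kappa}{144\,f^2\eps^2}\Big\lfloor\log_6\frac1{2\eps}\Big\rfloor\,.\label{eq:lower}
\end{align}
\end{subequations}
We have not optimized the numerical constants. Up to these constants, the dependence on all three parameters is settled,
\begin{equation}
R_{\rm opt}=\Theta\!\left(\frac{\kappa}{f^2}\,\frac{\log(1/\eps)}{\eps^2}\right).
\end{equation}

For the upper bound, we use Sec.~\ref{sec:recovery} with $\Lambda=4\kappa$ and $K=\lceil\log_2(2/\eps)\rceil$. The bias is at most $\eps f^2/2$, and Eq.~(\ref{eq:var}) gives $\E|Z|^2\le68K\kappa f^2$. By Chebyshev's inequality, the average over $R$ runs deviates from $\E Z$ by more than $\eps f^2/2$ with probability at most $272K\kappa/(Rf^2\eps^2)$. This proves Eq.~(\ref{eq:upper}), using only photon counting and no adaptivity.

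The lower bound is proved in Appendix~\ref{app:lower}. We construct two targets with $C(0)=\pm2\eps f^2$ whose difference is washed out once $\kappa\mu$ exceeds a value of order $1/\log(1/\eps)$. Weaker pulses preserve the difference, but send too few photons to the detector.

Equation~(\ref{eq:main}) can be compared with three earlier schemes.

First, consider the scheme of Ref.~\cite{CE20}, in which the average of $J/2\mu$ at a single intensity is identified with the unperturbed signal. The class contains a target with $C(\mu)=f^2e^{-\kappa\mu}$ for which $J$ has variance at least $2\mu f^2$ (see Appendix~\ref{app:lower}). A root-mean-square error $\eps f^2$ at $\phi=0$ then requires both $1-e^{-\kappa\mu}\le\eps$ and $R\ge1/(2\mu f^2\eps^2)$. Hence $R=\Omega(\kappa f^{-2}\eps^{-3})$, and our protocol gains a factor of order $1/[\eps\log(1/\eps)]$.

Second, the single-photon scheme~\cite{CE19} has $\langle J\rangle=\mathrm{Re}[e^{i\phi}C(0)]$, and $\langle J^2\rangle$ is the detection probability, which can reach $f^2$. It therefore needs of order $f^{-2}\eps^{-2}$ runs. At fixed $\kappa$, its advantage over the best classical protocol is thus logarithmic in $1/\eps$. For weak scatterers with sufficiently small $\kappa\log(1/\eps)$, our protocol needs fewer runs than an ideal single-photon source.

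Third, Eq.~(\ref{eq:lower}) rules out any classical protocol that is exactly unbiased and has bounded variance on the class, since it would achieve $R=O(\eps^{-2})$. The bound continues to hold if arbitrary phase flips on the eigenspaces of $F$ may be applied right after the first pulse. The control that gives exact unbiasedness in the setting of Ref.~\cite{Du} therefore no longer does so when unobserved light probes other degrees of freedom.

\subsection{Extended targets}
\label{sec:extended}

So far, the intensities are limited by $\kappa$, which refers to the whole target. At a fixed fluence, $\kappa\mu$ grows with the size of the target. We now show that locality removes this restriction. This is not immediate, because each photon scatters coherently from all particles, so that $\LL$ is in general not a sum of local terms.

Consider a $D$-dimensional cubic lattice of $N$ sites with occupations $n_i\in\{0,1\}$, such that $X=(n_1,\dots,n_N)$. We assume that the Hamiltonian of the target is a sum of uniformly bounded terms of finite range, which are even in the case of fermions. We use the Lieb-Robinson bound in the following standard form~\cite{LR,NSY}. Let $O_i$ be obtained by evolving $n_i$ for the time $\tau$ with only those terms that lie in the cube of side $2r+1$ centered at $i$. Then
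\begin{equation}
\label{eq:LR}
\|U^\dagger n_iU-O_i\|\le\eta_r\equiv c\,e^{(v\tau-r)/\xi}\,,
\end{equation}
with constants $c\ge1$, $v$ and $\xi$ that do not depend on $N$. The cube contains at most $\ell=(2r+1)^D$ sites.

The light couples to the occupations, so that the one-photon Hamiltonian is
\begin{equation}
\label{eq:hX}
h_X=h_0+\sum_in_iv_i\,,\qquad v_i\ge0\,.
\end{equation}
The operators $v_i$ are positive because the diamagnetic coupling is proportional to the intensity at the site. With $\psi_X(t)$ the one-photon state during the pulse, we define
\begin{equation}
\label{eq:gamma}
\gamma=\max_{i,X}\int dt\,\bra{\psi_X(t)}v_i\ket{\psi_X(t)}\,.
\end{equation}
Thus $\mu\gamma$ is the largest local fluence, expressed as the phase that it imprints on one particle. It includes the light scattered onto that particle by all others. Rare configurations that focus the light can be excluded from the maximum, as explained in Appendix~\ref{app:local}.

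The key observation, proved in the same Appendix, is the following. If $O$ commutes with all $n_i$ outside a set $B$ of sites, then
\begin{equation}
\label{eq:localL}
\|\LL^k(O)\|\le(\gamma|B|)^k\,\|O\|\quad\text{for all }k\,.
\end{equation}
Although $\LL(O)$ may depend on the occupations of the entire lattice, it cannot change any occupation outside $B$.

To allow for multiple scattering into the detector, we write, for any $q\ge1$,
\begin{equation}
F=\sum_{|A|\le q}g_A\prod_{i\in A}n_i+\delta F\,,\qquad G=\sum_A|g_A|\,,
\end{equation}
where $A$ runs over sets of sites and $\delta F$ is the remainder. Our second main result is that the protocol of Sec.~\ref{sec:recovery}, run with
\begin{equation}
\Lambda=\gamma q\ell\,,
\end{equation}
satisfies for every state $\sigma$ and all $K$ and $r$
\begin{align}
\label{eq:localbias}
|\E Z-C(0)|\le\bar f\,\Big[&2^{-K}G\nonumber\\
&+(1+\sqrt m)\big(qG\eta_r+\|\delta F\|\big)\Big]\,.
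\end{align}
No decay of correlations in $\sigma$ is assumed, and $\kappa$ does not appear.

For kinematic scattering, $F=g\sum_ie^{i\mathbf p\cdot\mathbf r_i}n_i$, so that $q=1$, $\delta F=0$ and $\bar f\le G=|g|N$. We choose
\begin{subequations}
\label{eq:Kr}
\begin{align}
K&=\big\lceil\log_2(4N/\eps)\big\rceil\,,\\
r&=\big\lceil v\tau+\xi\ln[4c(1+\sqrt m)N/\eps]\big\rceil\,.
\end{align}
\end{subequations}
Equation~(\ref{eq:localbias}) then bounds the bias of the ISF per site, $S/N$, by $\eps/2$. Since $s_1\ge1/m$, even the weakest pulse has
\begin{equation}
\label{eq:fluence}
\mu_1\gamma\ge\frac1{8K\ell}\,.
\end{equation}
At fixed $\tau$, the admissible local fluence therefore decreases only as $1/\log^{D+1}(N/\eps)$. The exponential accuracy of the extrapolation is essential here, as it absorbs the powers of $N$ in Eq.~(\ref{eq:localbias}) at logarithmic cost.

To count the runs, let $\chi$ be any number with $\bar f^{\,2}\le\chi|g|^2N$. It measures the speckle intensity in units of that of uncorrelated scatterers. Equation~(\ref{eq:var}) and Chebyshev's inequality show that
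\begin{equation}
\label{eq:localR}
R\ge\frac{96K\chi}{\eps^2}\left(\chi+\frac{2\gamma\ell}{|g|^2N}\right)
\end{equation}
runs suffice to determine $S/N$ to within $\eps$, with probability at least $2/3$.

\subsection{Example: a thin target}
\label{sec:example}

All parameters can be evaluated for a single periodic layer ($D=2$) that acts as a phase screen. Each site has its own transverse channel $\ket i$, in which a photon acquires a phase $0<\theta\le1$ if the site is occupied. This is Eq.~(\ref{eq:hX}) with $h_0=0$ and $v_i=(\theta/T)\ket i\bra i$ acting for a time $T$. For uniform illumination,
\begin{equation}
\ket{\psi_X}=\frac1{\sqrt N}\sum_ie^{-i\theta n_i}\ket i\,.
\end{equation}
We detect the mode $\ket d=N^{-1/2}\sum_ie^{-i\mathbf p\cdot\mathbf r_i}\ket i$, where $\mathbf p$ is a nonzero allowed wave vector in the Brillouin zone. Then $F=g\rho_{\mathbf p}$ holds exactly, with
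\begin{equation}
g=\frac{e^{-i\theta}-1}{N}\,,\qquad\gamma=\frac\theta N\,.
\end{equation}
In particular, $\gamma/(|g|^2N)$ is independent of $N$.

Suppose further that the particles are hard-core bosons with a translation-invariant Hamiltonian, and that $\sigma$ is a product of identical single-site states with a mean filling strictly between $0$ and $1$. We show in Appendix~\ref{app:example} that $\chi=O(\log^2N)$ at every intensity. For fixed $\theta$ and $\tau$, Eq.~(\ref{eq:localR}) is thus satisfied with
\begin{equation}
R=O\big(\eps^{-2}\log^5(N/\eps)\big)\,.
\end{equation}

At filling $\nu$, a photon is scattered with probability $4\nu(1-\nu)\sin^2(\theta/2)$. By Eq.~(\ref{eq:fluence}), every pulse of our protocol therefore scatters on average at least of order $N/\log^3(N/\eps)$ photons. In contrast, the schemes of Refs.~\cite{CE19,CE20} are limited to a number of incident photons that does not grow with $N$. Each of these reaches the mode $d$ with probability at most $\chi\theta^2/N$. These schemes thus need $\Omega(N/\log^2N)$ runs to register even one photon in this mode.

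\section{Conclusions and Outlook}

We have shown that QTDI does not require the target to remain undisturbed. At any intensity, the fringe measures a function $C(\mu)$ whose derivatives are bounded independently of the state of the target. The full complex ISF, including its coherent part, can therefore be recovered from measurements that are individually invasive. In addition to the phase-controlled setup of Ref.~\cite{CE20}, this only requires a calibrated attenuator and photon counting at both outputs.

For general targets, the resulting cost $(\kappa/f^2)\,\eps^{-2}\log(1/\eps)$ is optimal among classical protocols. For lattice targets with short-range interactions, the intensity is limited only by the dose within a light cone, so that macroscopically many photons may be scattered in each run.

Our results hold within the model of Ref.~\cite{CE20}, which excludes photoabsorption, radiation damage and motion during a pulse. We have also assumed pulses with a definite delay, as produced by a split-and-delay line. The lower bound is a worst-case statement over all scattering states compatible with Eq.~(\ref{eq:class}). It does not exclude faster protocols for particular targets, or protocols that collect all of the light or use additional pulses. It remains open whether the logarithmic powers in Sec.~\ref{sec:extended} are optimal. Since Eq.~(\ref{eq:moments}) contains all moments of the scattered field, it also provides a starting point for treating intensity correlations in the same way.

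\appendix

\section{Derivation of the exact signal}
\label{app:exact}

In this Appendix, we derive Eqs.~(\ref{eq:W}), (\ref{eq:Phi}), (\ref{eq:moments}), (\ref{eq:deriv}) and (\ref{eq:noise}).

For a frozen configuration $X$, the field Hamiltonian is the second quantization of a one-photon Hamiltonian $h_X$. The evolution leaves the vacuum invariant, and maps the creation operator of the incident mode to that of the mode $\psi_X$. Applying this to the displacement operator gives Eq.~(\ref{eq:W}). Equation~(\ref{eq:Phi}) follows from
\begin{equation}
\braket{a\psi_X}{a\psi_{X'}}=e^{-\mu(1-\braket{\psi_X}{\psi_{X'}})}\,.
\end{equation}
Since $W_a$ is an isometry, $\Phi_\mu$ is positive, preserves the identity, and does not increase norms.

A complete run is described by $W_bUW_a$, where $W_a$ and $W_b$ populate different modes. From $c_\alpha\ket{a\psi_X}=a\braket d{\psi_X}\ket{a\psi_X}$ we have $c_\alpha W_a=aW_aF$, and likewise $c_\beta W_b=bW_bF$. Hence
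\begin{equation}
c_\beta^{k'}c_\alpha^{j'}\,W_bUW_a=a^{j'}b^{k'}\,W_bF^{k'}UW_aF^{j'}\,.
\end{equation}
We multiply from the left by the adjoint of the same relation with indices $j,k$, use $W_b^\dagger W_b=1$, and average in $\sigma$. This gives Eq.~(\ref{eq:moments}).

Next, define the isometries $V\ket X=\ket X\ket{\psi_X}$ and $V_0\ket X=\ket X\ket u$. Let $\Delta=V-V_0$ and $E=V_0^\dagger\Delta$. The operator $E$ is diagonal with entries $\braket u{\psi_X}-1$, so that $\|E\|\le\kappa$. From $V^\dagger V=1$ we obtain $\Delta^\dagger\Delta=-E-E^\dagger$, and thus $\|\Delta\|^2\le2\kappa$. Therefore
\begin{align}
\LL(O)&=V^\dagger(O\otimes1)V-O\nonumber\\
&=OE+E^\dagger O+\Delta^\dagger(O\otimes1)\Delta
\end{align}
has norm at most $4\kappa\|O\|$. Together with $\|F\|\le f$ and
\begin{equation}
C^{(k)}(\mu)=\Tr\big[\sigma F^\dagger\Phi_\mu(\LL^k(F_\tau))\big]\,,
\end{equation}
this proves Eq.~(\ref{eq:deriv}).

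Finally, normal ordering gives
\begin{align}
J^2={}&c_\alpha^\dagger c_\alpha+c_\beta^\dagger c_\beta+2c_\alpha^\dagger c_\beta^\dagger c_\beta c_\alpha\nonumber\\
&+c_\alpha^{\dagger2}c_\beta^2+c_\beta^{\dagger2}c_\alpha^2\,.
\end{align}
By Eq.~(\ref{eq:moments}), each rate in Eq.~(\ref{eq:fbar}) is at most $\|F\|^4$. Because $F$ commutes with $F^\dagger$, the first two rates are $\Tr[\sigma(F^\dagger F)^2]$ and $\Tr[\sigma\Phi_\mu((F_\tau^\dagger F_\tau)^2)]$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\label{eq:second}
\Tr[\sigma F^\dagger F]\le\bar f^{\,2}\,,\qquad\Tr[\sigma\Phi_\mu(F_\tau^\dagger F_\tau)]\le\bar f^{\,2}\,,
\end{equation}
as well as $|\langle c_\alpha^{\dagger2}c_\beta^2\rangle|\le\mu^2\bar f^{\,4}$. Adding the terms yields Eq.~(\ref{eq:noise}).

\section{Bias and variance of the estimator}
\label{app:weights}

The $w_j$ are the Lagrange weights for evaluation at zero. Hence
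\begin{equation}
\label{eq:exactrule}
\sum_jw_j\,y(s_j^2)=y(0)
\end{equation}
for every polynomial $y$ of degree less than $K$. Exactly $j-1$ factors in $w_j$ are negative, which fixes its sign.

We use the polynomial
\begin{equation}
\label{eq:Q}
Q(s)=\sin(m\arcsin s)\,,
\end{equation}
which equals the Chebyshev polynomial $T_m(s)$ up to a sign. It is odd, has degree $m$ and leading coefficient $(-4)^{K-1}$, and satisfies $Q'(0)=m$ and $Q(s_j)=(-1)^{j-1}$. The zeros of $Q'$ are $\pm s_1,\dots,\pm s_{K-1}$. Evaluating $Q'$ at zero and using $s_K=1$, we find
\begin{equation}
\label{eq:prod}
\prod_{j=1}^Ks_j^2=4^{1-K}\,.
\end{equation}

Applying Eq.~(\ref{eq:exactrule}) to $Q(s)/s$ gives the first identity in Eq.~(\ref{eq:sums}). The expression
\begin{equation}
sQ(s)-(-4)^{K-1}\prod_{j=1}^K(s^2-s_j^2)
\end{equation}
is also a polynomial of degree less than $K$ in $s^2$. It equals $(-1)^{j-1}s_j$ at $s_j$ and $1$ at zero, which gives the second identity. The third relation follows from the first two by the Cauchy-Schwarz inequality.

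The first identity shows that the probabilities of the intensities add up to one. Averaging $e^{-i\phi}\langle J\rangle/\mu$ over the two phases gives $C(\mu)$, which proves Eq.~(\ref{eq:mean}). Using Eq.~(\ref{eq:noise}), we further obtain
\begin{align}
\E|Z|^2&\le\sum_j\frac{|w_j|}{ms_j}\,m^2s_j^2\left(\frac{2\bar f^{\,2}}{\mu_j}+4\bar f^{\,4}\right)\nonumber\\
&=\frac{4m^2\Lambda}{K}\,\bar f^{\,2}+4m\bar f^{\,4}\,.
\end{align}
With $m\le2K$, this is Eq.~(\ref{eq:var}).

Now let $y(\mu)$ be a smooth function with $|y^{(K)}|\le Y\Lambda^K$ on $[0,\mu_K]$. The remainder formula of Lagrange interpolation and Eq.~(\ref{eq:prod}) give
\begin{align}
\label{eq:remainder}
\Big|\sum_jw_jy(\mu_j)-y(0)\Big|&\le\frac{Y\Lambda^K}{K!}\prod_j\mu_j\nonumber\\
&=\frac{4(K/8)^K}{K!}\,Y\le2^{-K}Y\,.
\end{align}
For complex $y$, one first multiplies by a phase that makes the error real, and then takes the real part. In the last step, the prefactor equals $1/2$ for $K=1$, and the ratio of successive prefactors is $(1+1/K)^K/8<1/2$. Choosing $y=C$ and using Eq.~(\ref{eq:deriv}) proves Eq.~(\ref{eq:bias}).

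\section{Lower bound for classical light}
\label{app:lower}

In this Appendix, we prove Eq.~(\ref{eq:lower}) by constructing two targets that are hard to distinguish. The use of Chebyshev polynomials in such two-point arguments is known from statistics~\cite{WuYang}. Bounds that are uniform in the amplitude of a coherent probe have been derived for other sensing tasks~\cite{Cotler}.

\subsection{A family of targets}

Fix $K\ge1$ and real numbers $x_1,\dots,x_K$ with $\sum_j|x_j|\le1$. The configurations are $X=(z,j,s)$, with $z=\pm1$, $j\in\{0,\dots,K\}$ and $s\in\{0,1\}$. With two orthonormal unobserved modes $e_1$ and $e_2$, we set
\begin{align}
\ket{\psi_X}={}&(1-\kappa)\ket u+zf\ket d\nonumber\\
&+\sqrt h\,\big[\cos\vartheta_j\ket{e_1}+(-1)^s\sin\vartheta_j\ket{e_2}\big]\,,
\end{align}
where $h=2\kappa-\kappa^2-f^2\ge\kappa/2$. These states are normalized and obey Eq.~(\ref{eq:class}). Since $2h\ge\kappa$, we can choose the angles such that $2h\sin^2\vartheta_j=\kappa j/K$.

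We define two targets, labeled $\pm$, which differ only in their initial states. Both states are diagonal in $z$ and $j$, and $z$ is uniformly distributed and independent of the rest. The value $j\ge1$ has probability $|x_j|$, and the qubit $s$ is then in the state $(\ket0\pm\mathrm{sgn}(x_j)\ket1)/\sqrt2$. With the remaining probability, $j=0$ and the qubit is maximally mixed. The evolution $U$ is a Hadamard transformation of the qubit, followed by the permutation $z\mapsto z'=(-1)^sz$.

For given $z$ and $j$, the observed light of the first pulse does not depend on $s$. It consists of the coherent state $\ket{afz}$ in the mode $d$, and of a fixed state in all other observed modes. Tracing out $e_1$ and $e_2$ multiplies the coherence of the qubit by $e^{-\kappa\mu j/K}$. The probability of $z'$ given $z$ is therefore $[1\pm zz'M(\mu)]/2$, where
\begin{equation}
\label{eq:M}
M(\mu)=\sum_{j=1}^Kx_je^{-\kappa\mu j/K}\,.
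\end{equation}
It follows that $C(\mu)=\pm f^2M(\mu)$. After the first pulse, the total state is still block diagonal in $z$. Phase flips on the eigenspaces of $F$ at that time thus have no effect.

The choice $K=1$, $x_1=1$ gives the target used in Sec.~\ref{sec:general} for the comparison with Ref.~\cite{CE20}. Its detected light is a mixture of coherent states, in each of which $J$ has variance $2\mu f^2$.

\subsection{Information in a single run}

The observed light of the second pulse depends on the target only through $z'$. We may thus reveal $z'$ to the experimenter, who can then prepare this light for any amplitude $b$. For both targets $z'$ is uniformly distributed, and the conditional state of the first pulse in the mode $d$ is
\begin{equation}
\omega^\pm_{z'}=\sum_{z}\frac{1\pm zz'M(\mu)}2\,\ket{afz}\bra{afz}\,.
\end{equation}
The two coherent states have overlap $o=e^{-2\mu f^2}$. In the space that they span, $\omega^\pm_{z'}$ has the Bloch vector
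\begin{equation}
\mathbf b_\pm=\big(\pm z'M\sqrt{1-o^2},\,0,\,o\big)\,.
\end{equation}
For qubits, the fidelity $\mathcal F=\|\sqrt{\omega^+}\sqrt{\omega^-}\|_1$ is given by~\cite{Jozsa}
\begin{equation}
2\mathcal F^2=1+\mathbf b_+\!\cdot\mathbf b_-+\sqrt{(1-\mathbf b_+^2)(1-\mathbf b_-^2)}\,.
\end{equation}
For either value of $z'$, and hence for the entire output of the run, we obtain
\begin{equation}
\label{eq:fid}
\mathcal F^2=1-M^2(1-o^2)\ge1-4f^2\mu M(\mu)^2\,.
\end{equation}

\subsection{Choice of the coefficients}

Let $K=\lfloor\log_6(1/2\eps)\rfloor\ge1$ and $m=2K-1$. With $Q$ from Eq.~(\ref{eq:Q}), define
\begin{equation}
P(y)=\frac{Q(\sqrt{1-y})}{m\sqrt{1-y}}\,.
\end{equation}
This is a polynomial of degree $K-1$ with $P(1)=1$. We take the $x_j$ to be the coefficients of
\begin{equation}
\sum_{j=1}^Kx_jy^j=2\eps\,yP(y)\,,
\end{equation}
so that $M(0)=2\eps$.

The zeros of $P$ are $\cos^2(k\pi/m)$, with $k=1,\dots,K-1$. They are all positive, so the coefficients of $P$ alternate in sign. Using $T_m(\sqrt2)\le(1+\sqrt2)^m\le6^K$, we find
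\begin{equation}
\sum_j|x_j|=2\eps|P(-1)|=\frac{2\eps\,T_m(\sqrt2)}{m\sqrt2}\le1\,,
\end{equation}
as required.

With $t=\kappa\mu/K$ and $|Q|\le1$ on $[0,1]$, we further have
\begin{equation}
\mu M(\mu)^2\le\frac{4\eps^2K}{\kappa m^2}\,\frac{t\,e^{-t}}{e^t-1}\le\frac{4\eps^2}{\kappa K}\,.
\end{equation}
By Eq.~(\ref{eq:fid}), at every intensity,
\begin{equation}
\label{eq:delta}
\mathcal F^2\ge1-\delta\,,\qquad\delta=\frac{16f^2\eps^2}{\kappa K}<1\,.
\end{equation}

\subsection{Adaptive protocols}

Before a run, the memory of the experimenter contains the classical value of the next amplitude $a$. Its state is thus $\bigoplus_a\Sigma_a^\pm$ with subnormalized blocks, where the sum becomes an integral for continuous $a$. After the run, it is $\bigoplus_a\Sigma_a^\pm\otimes\omega^\pm(a)$, where $\omega^\pm(a)$ denotes the output including $z'$.

The fidelity is additive over blocks and multiplicative over tensor factors. By Eq.~(\ref{eq:delta}), a run therefore multiplies it by a factor of at least $\sqrt{1-\delta}$. Operations and measurements on the memory cannot decrease it. After $R$ runs, the squared fidelity of the two final states is thus at least $(1-\delta)^R\ge1-R\delta$.

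The two targets have $C(0)=\pm2\eps f^2$. A successful protocol identifies each of them with probability at least $2/3$, so the trace distance of the final states is at least $1/3$. Since the trace distance is at most $\sqrt{1-\mathcal F^2}$~\cite{Fuchs}, we need $R\delta\ge1/9$. This is Eq.~(\ref{eq:lower}).

\section{Backaction on extended targets}
\label{app:local}

In this Appendix, we derive Eqs.~(\ref{eq:localL}) and (\ref{eq:localbias}). From Eq.~(\ref{eq:hX}),
\begin{equation}
\frac d{dt}\braket{\psi_X}{\psi_{X'}}=i\sum_j(n_j-n_j')\bra{\psi_X}v_j\ket{\psi_{X'}}\,.
\end{equation}
Before the pulse arrives, the overlap equals one. Integrating over the pulse and using Eq.~(\ref{eq:Phi}), we obtain the exact representation
\begin{subequations}
\begin{align}
\LL(O)&=i\sum_j\big[n_j,\mathcal M_j(O)\big]\,,\label{eq:comm}\\
\mathcal M_j(O)&=\int dt\,V_t^\dagger(O\otimes v_j)V_t\,,
\end{align}
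\end{subequations}
where $V_t\ket X=\ket X\ket{\psi_X(t)}$. Because $v_j\ge0$, the map $\mathcal M_j$ is completely positive. Its norm is therefore $\|\mathcal M_j(1)\|\le\gamma$.

An operator commutes with $n_j$ exactly if its matrix elements between configurations with $n_j\ne n_j'$ vanish. Both $\mathcal M_j$ and $\LL$ only multiply matrix elements by numbers, and hence preserve this property. If $O$ commutes with all $n_j$ outside $B$, only the terms $j\in B$ thus contribute to Eq.~(\ref{eq:comm}).

For any operator $Y$, the commutator $[n_j,Y]=n_jY(1-n_j)-(1-n_j)Yn_j$ consists of two off-diagonal blocks, and has norm at most $\|Y\|$. It follows that $\|\LL(O)\|\le\gamma|B|\,\|O\|$. Since $\LL(O)$ again commutes with all $n_j$ outside $B$, we can iterate, which proves Eq.~(\ref{eq:localL}).

Next, let $O_A=\prod_{i\in A}O_i$ in any fixed order. This operator has norm at most one, and commutes with all $n_j$ outside a set of at most $q\ell$ sites. Replacing the factors one at a time and using Eq.~(\ref{eq:LR}), we find
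\begin{equation}
F_\tau=\sum_Ag_AO_A+Y\,,\quad\|Y\|\le qG\eta_r+\|\delta F\|\,.
\end{equation}
We split $C=C_1+C_2$ accordingly. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:second}) give $|\Tr[\sigma F^\dagger O]|\le\bar f\,\|O\|$ for every $O$. Hence, for all $\mu\ge0$,
\begin{equation}
|C_1^{(K)}(\mu)|\le\bar fG(\gamma q\ell)^K\,,\qquad|C_2(\mu)|\le\bar f\,\|Y\|\,.
\end{equation}
By Eq.~(\ref{eq:remainder}), $C_1$ contributes at most $2^{-K}\bar fG$ to the bias. By Eq.~(\ref{eq:sums}), $C_2$ contributes at most $(1+\sqrt m)\bar f\,\|Y\|$. This proves Eq.~(\ref{eq:localbias}).

Finally, let $\Pi$ project onto a set of configurations with $\Tr[\sigma(1-\Pi)]\le\zeta$. Then $\|\sigma-\Pi\sigma\Pi\|_1\le2\sqrt\zeta$, so that replacing $\sigma$ by $\Pi\sigma\Pi$ changes each $C(\mu)$ by at most $2\sqrt\zeta f^2$. Since $\Pi$ is diagonal, this replacement is equivalent to $F_\tau\to\Pi F_\tau\Pi$. The above argument then applies to the operators $\Pi O_A\Pi$, with $\|\mathcal M_j(\Pi)\|$ in place of $\|\mathcal M_j(1)\|$. The maximum in Eq.~(\ref{eq:gamma}) may therefore be restricted to this set, at the price of adding $2(1+\sqrt m)\sqrt\zeta f^2$ to Eq.~(\ref{eq:localbias}).

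\section{Fluctuations of the thin target}
\label{app:example}

In this Appendix, we bound $\bar f$ for the example of Sec.~\ref{sec:example}. The first pulse is a product of identical coherent states in the $N$ channels. It interacts with the target through a unitary $\mathcal U$, which is a product of identical unitaries acting on one site and its channel.

By Eq.~(\ref{eq:moments}), each rate in Eq.~(\ref{eq:fbar}) is the expectation value of four factors in a product state of sites and channels. Each factor is $F$, $\mathcal U^\dagger F_\tau\,\mathcal U$, or an adjoint of these. Up to an adjoint, it thus has the form $g\sum_ie^{i\mathbf p\cdot\mathbf r_i}A_i$, with projectors $A_i$. By translation invariance, the mean of $A_i$ does not depend on $i$. Since $\sum_ie^{i\mathbf p\cdot\mathbf r_i}=0$, we may subtract it.

Choose $r'=\lceil v\tau+\xi\ln(cN^2)\rceil$, such that $\eta_{r'}\le N^{-2}$. We replace $U^\dagger n_iU$ by the operator $O_i$ for the radius $r'$, and adjust the subtracted mean accordingly. Each factor has norm at most $|g|N$ and changes by at most $2\eta_{r'}|g|N$. The expectation value thus changes by at most $8|g|^4N^2$.

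After this replacement, every operator in the four sums has zero mean and norm at most one. It acts only on the sites and channels in a square of side $2r'+1$ centered at its site. A product of four such operators has zero expectation value if one square is disjoint from the other three. Otherwise, the squares either form two overlapping pairs (three possibilities), or one of them overlaps all others (four possibilities).

A given square overlaps at most $\min(N,\ell')$ squares, where $\ell'=(4r'+1)^2$. Each of the seven possibilities therefore accounts for at most $N^2\ell'^2$ terms. Hence, for every $\mu\ge0$,
\begin{equation}
\bar f^{\,4}\le|g|^4N^2(7\ell'^2+8)\le16\,|g|^4N^2\ell'^2\,,
\end{equation}
and we may take $\chi=4(4r'+1)^2=O(\log^2N)$.

\end{document}
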